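\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\Bgp}{{\Z^{\N}}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sub}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\vphi}{\varphi}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Powers of Menger-bounded groups and near coherence}
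\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, for each $k$, a subgroup $G$ of the Baer--Specker group $\Bgp$ such that
$G^k$ is Menger-bounded and $G^{k+1}$ is not, assuming only that there are infinitely many
near-coherence classes of ultrafilters. This hypothesis is strictly weaker than those of
Machura--Shelah--Tsaban and of Mildenberger, and it is equivalent to a refined form of the
conclusion. We then prove that ZFC alone gives no example, even for $k=1$ and even among
arbitrary topological groups: In the Miller model, every Menger-bounded group is
Scheepers-bounded, and finite products of Menger-bounded groups are Menger-bounded.
For abelian groups, $\fu<\fg$ suffices. This solves a problem of Machura, Shelah, and Tsaban,
and shows that Tkachenko's product problem is independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

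We study two boundedness properties of topological groups, which go back to Okunev and Ko\v{c}inac.

\begin{defn}\label{def}
A topological group $G$ is:
\begin{enumerate}
\item \emph{Menger-bounded} (or \emph{$o$-bounded}) if, given neighborhoods $U_0,U_1,\dots$ of the unit,
one can choose finite sets $F_n\sub G$ so that every element of $G$ lies in one of the sets $F_nU_n$.
\item \emph{Scheepers-bounded} if one can always make this choice so that every finite subset of $G$
is contained in one of the sets $F_nU_n$.
\end{enumerate}
\end{defn}

In both items, ``one of the sets'' may be replaced by ``$F_nU_n$ for infinitely many $n$'':
Split $\N$ into infinitely many infinite pieces, and apply the definition on each piece.
The two properties are linked through finite powers.

\begin{thm}[Babinkostova--Ko\v{c}inac--Scheepers \cite{BKS}]\label{bks}
The Scheepers-bounded groups are exactly the groups all of whose finite powers are Menger-bounded.
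\end{thm}

Machura, Shelah, and Tsaban \cite{MST} separated the two properties. Assuming that a certain
cardinal $\fd'(\mathcal P)$ equals the dominating number $\fd$, they found for each $k\ge1$ a group
$G\le\Bgp$ such that $G^k$ is Menger-bounded and $G^{k+1}$ is not.
Mildenberger \cite{Mil08} showed that their hypothesis implies $\fd\le\fr$, where $\fr$ is the
reaping number, and that $\fd\le\fr$ suffices. She also obtained such groups in a model of $\fr<\fd$.

In the other direction, Banakh and Zdomskyy, and independently Mildenberger and Shelah,
proved it consistent that $G$ is Scheepers-bounded whenever $G^2$ is Menger-bounded
(see \cite{BZ} and the account in \cite{MST}). Their result leaves room for a ZFC example with $k=1$.

\begin{prob}[Machura--Shelah--Tsaban \cite{MST}]\label{mstprob}
Is it consistent that all Menger-bounded groups have Menger-bounded squares, or that all of them
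are Scheepers-bounded?
\end{prob}

An older problem, due to Tkachenko, asks whether the product of two Menger-bounded groups is
Menger-bounded. It is tied to the following notion of Blass \cite{Bl86}.
All ultrafilters in this paper are nonprincipal ultrafilters on $\N$.
Ultrafilters $\cU$ and $\cV$ are \emph{nearly coherent} if $\pi(\cU)=\pi(\cV)$ for some finite-to-one
$\pi\colon\N\to\N$, where $\pi(\cU)=\{A:\pi^{-1}[A]\in\cU\}$. This is an equivalence relation, and
NCF is the assertion that it has just one class.
Banakh, Nickolas, and Sanchis \cite{BNS} showed that Tkachenko's problem has a negative answer
when NCF fails, and that its version for subrings of $\mathbb R^\N$ is equivalent to NCF.
He, Tsaban, and Zhang \cite{HTZ} proved that the version for Scheepers-bounded subgroups of $\Bgp$
is equivalent to NCF, too. They record as open whether the answer can be positive for
Menger-bounded subgroups of $\Bgp$.

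We improve the theorem of \cite{MST} from both sides.

First, we obtain its conclusion from the existence of \emph{infinitely many near-coherence classes}
(Theorem \ref{main}). Let $\fu$ be the least size of an ultrafilter base. We have $\fr\le\fu$, and
$\fd\le\fu$ implies that there are infinitely many classes \cite{BB}.
There are also infinitely many classes in the Blass--Shelah models of $\fu<\fd$ \cite{Mil07}.
Thus, our hypothesis is strictly weaker than $\fd\le\fr$.
Our groups have the additional feature that $G^k$ is a countable union of Scheepers-bounded
subgroups, and with this feature added, the conclusion is \emph{equivalent} to the hypothesis.

Second, we show that some hypothesis is needed for every $k$, including $k=1$.
If $\fu$ is smaller than the groupwise density number $\fg$, then every Menger-bounded abelian group,
and more generally every Menger-bounded balanced group, is Scheepers-bounded (Theorem \ref{balanced}).
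In the Miller model, this holds for all topological groups (Theorem \ref{miller}).
This answers both parts of Problem \ref{mstprob} positively, and gives a consistent positive answer to
Tkachenko's problem (Corollary \ref{products}).

The following questions are not settled here.

\begin{prob}
Suppose that some Menger-bounded group is not Scheepers-bounded. Must there be infinitely many
near-coherence classes? Must, at least, $\fg\le\fu$?
\end{prob}

\section{Bounding subgroups of the Baer--Specker group along ultrafilters}

We let $\N=\{0,1,2,\dots\}$. \emph{Increasing} means strictly increasing, so an increasing $f\in\NN$
satisfies $f(n)\ge n$. \emph{Almost all} means all but finitely many, and $A\as B$ means that
$A\setminus B$ is finite. For cardinal characteristics we refer to \cite{BlassHBK}.

The group $\Bgp$ carries the product topology. For $g\in\Bgp$, put
$$\|g\|_n=\max\{|g(p)|:p<n\},$$
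with $\max\emptyset=0$. This is a seminorm in $g$, and it is nondecreasing in $n$.

\begin{lem}[{\cite[Section 2]{MST}}]\label{char}
Let $G\le\Bgp$ and $k\ge 1$. Then $G^k$ is Menger-bounded if, and only if, there is $f\in\NN$ such that
$$(\forall g_1,\dots,g_k\in G)(\exists^\infty n)\quad \max_i\|g_i\|_n\le f(n).$$
\end{lem}

Countably many functions are eventually dominated by one function. Hence, by Theorem \ref{bks},
a group $G\le\Bgp$ is Scheepers-bounded if, and only if, a single $f$ serves in Lemma \ref{char}
for all $k$. In particular, this property passes to subgroups.

The following groups are variants of the algebras attached to filters in \cite{BNS}.
For an ultrafilter $\cU$ and $\psi,f\in\NN$ with $\psi(n)\to\infty$, let
$$H(\cU,\psi,f)=\bigl\{g\in\Bgp:(\exists c\in\N)\ \{n:\|g\|_{\psi(n)}\le c f(n)\}\in\cU\bigr\}.$$
This is a subgroup of $\Bgp$. It is \emph{pure}: If it contains $mg$ for a nonzero integer $m$,
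then it contains $g$.

\begin{lem}\label{H}
\mbox{}
\begin{enumerate}
\item Every group $H(\cU,\psi,f)$ is Scheepers-bounded.
\item If $G\le\Bgp$ is Scheepers-bounded, then there is a near-coherence class such that, for each
$\cV$ in this class, $G$ is contained in a group of the form $H(\cV,\psi,f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\tilde f(m)=\max\{nf(n):\psi(n)=m\}$. Given a finite subset $F$ of the group, there are
infinitely many $n$ such that $\|g\|_{\psi(n)}\le nf(n)\le\tilde f(\psi(n))$ for all $g\in F$.
These $n$ give infinitely many values $\psi(n)$.

(2) Let $f_0$ serve in Lemma \ref{char} for all $k$. The sets $Z_g=\{n:\|g\|_n\le f_0(n)\}$, $g\in G$,
have infinite finite intersections, so they all belong to an ultrafilter $\cU$.
Suppose that $\pi$ is finite-to-one and $\pi(\cU)=\pi(\cV)$.
Let $I(n)$ be the fiber of $\pi$ containing $n$, and put $\psi(n)=\min I(n)$ and $f(n)=\max f_0[I(n)]$.
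For $g\in G$, the set $\pi^{-1}[\pi[Z_g]]$ is in $\cV$. For each $n$ in this set, $I(n)$ meets $Z_g$,
and therefore $\|g\|_{\psi(n)}\le f(n)$.
\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
For each $k\ge1$, the following are equivalent:
\begin{enumerate}
\item There are infinitely many near-coherence classes of ultrafilters.
\item There are a group $G\le\Bgp$ and Scheepers-bounded subgroups $G_l\le G$, $l\in\N$, such that
$G^k=\bigcup_l G_l^{\,k}$ and $G^{k+1}$ is not Menger-bounded.
\item Some subgroup of $\Bgp$ is a union of countably many Scheepers-bounded subgroups,
without being Scheepers-bounded.
\end{enumerate}
For a group $G$ as in \textup{(2)}, the power $G^k$ is Menger-bounded.
\end{thm}

We begin with an outline of $(1\Rightarrow2)$. As in \cite{MST}, the generators come in
$(k+1)$-tuples, whose values are large vectors in the kernels of integer $k\times(k+1)$ matrices.
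In \cite{MST}, a transfinite induction ensures that the places where different tuples are annihilated
meet. Here the places are supplied by a fixed sequence of ultrafilters, and an independent family decides
which matrix annihilates which tuple along which ultrafilter. The tuples can then be built separately
from each other.

The ultrafilters come from the following result.

\begin{thm}[Banakh--Blass \cite{BB}]\label{bb}
If there are infinitely many near-coherence classes, then $\beta\N\setminus\N$ has an infinite closed subset
no two of whose elements are nearly coherent.
\end{thm}

\begin{lem}\label{sep}
Assume that there are infinitely many near-coherence classes. Then there are ultrafilters $\cU_l$,
$l\in\N$, with the following property. For each increasing $h\in\NN$ with $h(0)=0$, there is
$\lambda\in\NN$ such that $\lambda(n)\le n$ for all $n$, and for each $l$,
$$\bigcup\bigl\{[h(n),h(n+1)): n\ge1,\ \lambda(n-1)=\lambda(n)=l\bigr\}\in\cU_l.$$
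\end{lem}

\begin{proof}
Let $C$ be the closed set of Theorem \ref{bb}, and let $\{\cU_l:l\in\N\}$ be a discrete subspace of $C$,
enumerated injectively. For finite-to-one $\pi$, the map $\cU\mapsto\pi(\cU)$ is continuous and injective on
the compact set $C$, so it is an embedding of $C$. Thus, for each $l$ there is a set $T_l\in\pi(\cU_l)$ that belongs to
no other $\pi(\cU_m)$. The sets $T_l\setminus\bigcup_{m<l}T_m\in\pi(\cU_l)$ are pairwise disjoint.

Given $h$, let $\pi(p)=n$ for $p\in[h(n),h(n+1))$. For $i=0,1$, apply the previous paragraph to
$\pi_i(p)=\lfloor(\pi(p)+i)/2\rfloor$, obtaining pairwise disjoint sets $S^i_l\in\pi_i(\cU_l)$, $l\in\N$. Then
$$S_l=\bigl\{n>l:\lfloor n/2\rfloor\in S^0_l\text{ and }\lfloor(n+1)/2\rfloor\in S^1_l\bigr\}\in\pi(\cU_l).$$
If $|n-n'|\le1$, then $\lfloor(n+i)/2\rfloor=\lfloor(n'+i)/2\rfloor$ for some $i\in\{0,1\}$.
It follows that the sets $S_l\cup(S_l-1)$ are pairwise disjoint.
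Let $\lambda$ be $l$ on $S_l\cup(S_l-1)$, and $0$ outside these sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the last assertion, take $f$ eventually dominating the functions that witness the
Scheepers-boundedness of the groups $G_l$, and apply Lemma \ref{char}.

$(1\Rightarrow2)$ Fix ultrafilters $\cU_l$ as in Lemma \ref{sep}, and let $H_l=H(\cU_l,\id,\id)$.
Let $D$ be the set of increasing elements of $\NN$, and let $M$ be the countable discrete space of integer
$k\times(k+1)$ matrices. As $|D|=\fc$, the Hewitt--Marczewski--Pondiczery theorem provides a dense
subset $\{A_l:l\in\N\}$ of $M^D$. In other words, for distinct $d_1,\dots,d_s\in D$ and arbitrary
$B_1,\dots,B_s\in M$,
\begin{equation}\label{indep}
(\exists l)\quad A_l(d_1)=B_1,\ \dots,\ A_l(d_s)=B_s.
\end{equation}

Fix $d\in D$, and write $|v|$ for the maximum norm of $v\in\Z^{k+1}$.
The kernel of each matrix in $M$ contains integer vectors of arbitrarily large norm.
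We may therefore define an increasing $h$ recursively, with $h(0)=0$ and $h(1)=1$, such that for all $l\le n$
the kernel of $A_l(d)$ contains an integer vector with norm in $[d(h(n+1)),h(n+2)]$.
Let $\lambda$ be given by Lemma \ref{sep} for this $h$. Since $\lambda(n)\le n$, there are $v_n\in\Z^{k+1}$ with
\begin{equation}\label{vn}
A_{\lambda(n)}(d)\,v_n=0\quad\text{and}\quad d(h(n+1))\le|v_n|\le h(n+2).
\end{equation}
Define $g^d\colon\N\to\Z^{k+1}$ by $g^d(h(n))=v_n$, and $g^d(p)=0$ for $p\notin\ran h$.
We view $g^d$ as a column of elements $g^d_0,\dots,g^d_k$ of $\Bgp$.

Let $G$ be generated by all elements $g^d_i$, for $d\in D$ and $i\le k$, and put $G_l=G\cap H_l$.
By Lemma \ref{H}, each $G_l$ is Scheepers-bounded.

\subsubsection*{The power $G^{k+1}$}
Given $f\in\NN$, take $d\in D$ with $d(m)>f(m)$ for all $m$, and let $h$ and $v_n$ be as chosen for $d$.
Each $m\ge1$ satisfies $h(n)<m\le h(n+1)$ for some $n$, and then
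$$\max_{i\le k}\|g^d_i\|_m\ge|v_n|\ge d(h(n+1))\ge d(m)>f(m).$$
By Lemma \ref{char}, $G^{k+1}$ is not Menger-bounded.

\subsubsection*{The power $G^k$}
We first check that for all $d$ and $l$, the $k$ entries of the column $A_l(d)g^d$ belong to $H_l$.
Let $h,\lambda,v_n$ be as chosen for $d$. Suppose that $m\in[h(n),h(n+1))$ and $\lambda(n-1)=\lambda(n)=l$.
The nonzero values of $g^d$ below $m$ are among $v_0,\dots,v_n$.
By \eqref{vn}, the matrix $A_l(d)$ annihilates $v_{n-1}$ and $v_n$, whereas
$|v_j|\le h(j+2)\le m$ for $j\le n-2$. Hence each entry $g$ of $A_l(d)g^d$ satisfies $\|g\|_m\le cm$,
where $c$ is the sum of the absolute values of the entries of $A_l(d)$.
By Lemma \ref{sep}, the set of these $m$ is in $\cU_l$. Thus $g\in H_l$.

An element of $G^k$, written as a column, has the form $B_1g^{d_1}+\dots+B_sg^{d_s}$, with distinct
$d_1,\dots,d_s\in D$ and $B_1,\dots,B_s\in M$. For $l$ as in \eqref{indep}, every summand is in
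$G_l^{\,k}$, and so is the sum. This proves (2).

\smallskip
$(2\Rightarrow3)$ We have $G=\bigcup_lG_l$, and $G$ is not Scheepers-bounded by Theorem \ref{bks}.

$(3\Rightarrow1)$ Suppose that $\cV_0,\dots,\cV_{r-1}$ represent all near-coherence classes, and let
$G=\bigcup_lG_l$ be a subgroup of $\Bgp$, with each $G_l$ a Scheepers-bounded subgroup.
By Lemma \ref{H}, $G_l\sub H(\cV_{i(l)},\psi_l,f_l)$ for suitable $i(l)$, $\psi_l$, and $f_l$.
Choose $\psi$ tending to infinity and $f$ such that, for each $l$, we have $\psi(n)\le\psi_l(n)$ and
$f_l(n)\le f(n)$ for almost all $n$. Then $G$ is covered by the groups $K_i=H(\cV_i,\psi,f)$, $i<r$.

We claim that $G\sub K_i$ for some $i$, so that $G$ is Scheepers-bounded. If not, pick
$g_i\in G\setminus K_i$ for each $i<r$, and let $p(t)=\sum_{i<r}t^ig_i\in G$ for $t\in\Z$.
Some $K_j$ contains $p(t)$ for $r$ distinct integers $t$. The corresponding Vandermonde determinant
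is nonzero, so $K_j$ contains a nonzero multiple of $g_j$. As $K_j$ is pure, $g_j\in K_j$, a contradiction.
\end{proof}

\section{The Baer--Specker group under $\fu<\fg$}

We now turn to Problem \ref{mstprob}. For subgroups of $\Bgp$ the solution is short, and we present it first.
The lemmas of this section will also serve in the general case.

The inequality $\fu<\fg$ implies $\fu<\fd$, since $\fg\le\fd$. We use two further consequences of it.

\begin{thm}[Blass--Laflamme \cite{BL}, Laflamme \cite{Laf}; see {\cite[Section 9]{BlassHBK}}]\label{tri}
Assume $\fu<\fg$. Then NCF holds. Moreover, let $\cS$ be a nonempty family of infinite subsets of $\N$
that is upward closed under $\as$. Then there is a nondecreasing finite-to-one surjection
$\rho\colon\N\to\N$ such that $\{\rho[s]:s\in\cS\}$ is the cofinite filter, an ultrafilter,
or the family of all infinite sets.
\end{thm}

Zdomskyy \cite{Zd05} used this trichotomy to identify the Menger and Scheepers properties of spaces,
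and Banakh and Zdomskyy \cite{BZ} carried the method over to groups. We shall apply it to the set of
\emph{values} of the function $n\mapsto\|g\|_n$, rather than to the set of places where this function is small.

\begin{defn}
For an increasing $\vphi\in\NN$ and $B\sub\N$, let $B^\vphi=\bigcup_{b\in B}[b,\vphi(b)]$.
A family $\cA$ of infinite subsets of $\N$ is \emph{$\vphi$-mobile} if for each infinite $B\sub\N$ there is
$a\in\cA$ with $a\as B^\vphi$. It is \emph{mobile} if it is $\vphi$-mobile for some $\vphi$.
\end{defn}

\begin{lem}[$\fu<\fg$]\label{dich}
If a nonempty family $\cA$ of infinite subsets of $\N$ is not mobile, then there are a finite-to-one $\pi$
and an ultrafilter $\cV$, with a base of size at most $\fu$, such that $\pi[a]\in\cV$ for all $a\in\cA$.
\end{lem}

\begin{proof}
Apply Theorem \ref{tri} to the upward closure $\cS$ of $\cA$ under $\as$.
Suppose that every infinite set has the form $\rho[s]$ with $s\in\cS$. Choose an increasing $\vphi$ such that each interval
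$[b,\vphi(b)]$ contains a fiber $\rho^{-1}(n_b)$. For infinite $B$, the set $\{n_b:b\in B\}$ is infinite.
It is thus equal to $\rho[s]$ for some $s\in\cS$, and $s\sub B^\vphi$. So $\cA$ is mobile, contrary to our assumption.

Consequently, all sets $\rho[a]$, $a\in\cA$, lie in one ultrafilter $\cW$. Let $\cU$ be an ultrafilter with a
base of size $\fu$. By NCF, $\rho'(\cW)=\rho'(\cU)$ for some finite-to-one $\rho'$.
Take $\pi=\rho'\circ\rho$ and $\cV=\rho'(\cU)$.
\end{proof}

A set $X\sub\NN$ is \emph{finitely dominating} if for each $f\in\NN$ there is a finite $F\sub X$ such that
$f(n)<\max_{x\in F}x(n)$ for almost all $n$. The next lemma is a form of the familiar fact that an
ultrafilter generated by fewer than $\fd$ sets is not rapid.

\begin{lem}\label{small}
Let $X\sub\NN$ consist of nondecreasing functions. Let $P$ be a set of fewer than $\fd$ pairs $(\pi,A)$,
with $\pi$ finite-to-one and $A\sub\N$ infinite. Suppose that each $x\in X$ satisfies $A\sub\pi[\ran x]$
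for some $(\pi,A)\in P$. Then $X$ is not finitely dominating.
\end{lem}

\begin{proof}
Let $e_{\pi,A}(n)$ be the maximum of the $\pi$-preimage of the first $n+1$ elements of $A$.
If $A\sub\pi[\ran x]$, then this preimage contains $n+1$ distinct values of $x$.
As $x$ is nondecreasing, $x(n)\le e_{\pi,A}(n)$.
There are fewer than $\fd$ pointwise maxima of finitely many functions $e_{\pi,A}$, so some $f$ exceeds
each of these maxima infinitely often.
\end{proof}

Lemmas \ref{dich} and \ref{small} give the following.

\begin{cor}[$\fu<\fg$]\label{mobile}
If $X$ is a finitely dominating set of nondecreasing unbounded functions, then $\{\ran x:x\in X\}$ is mobile.
\end{cor}

\begin{thm}[$\fu<\fg$]\label{mini}
Every Menger-bounded subgroup of $\Bgp$ is Scheepers-bounded.
\end{thm}

\begin{proof}
Let $G\le\Bgp$ be Menger-bounded, and let $f$ be an increasing function as in Lemma \ref{char} for $k=1$.
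Put $x_g(n)=\max\{\|g\|_n,f(n)\}$. If $G$ is not Scheepers-bounded, then $\{x_g:g\in G\}$ is finitely dominating.
By Corollary \ref{mobile}, $\{\ran x_g:g\in G\}$ is $\vphi$-mobile for some $\vphi$.

Take an infinite set $B$ such that $2\vphi(b)<b'$ whenever $b<b'$ are in $B$, and split it into infinite sets
$B_0$ and $B_1$. Choose $g,u\in G$ with $\ran x_g\as B_0^\vphi$ and $\ran x_u\as B_1^\vphi$.
For almost all $n$, one of the numbers $x_g(n)$ and $x_u(n)$ is more than twice the other.
But $g-u\in G$, so there are infinitely many $n$ with
$$|x_g(n)-x_u(n)|\le\|g-u\|_n\le f(n)\le\min\{x_g(n),x_u(n)\}.$$
This is a contradiction.
\end{proof}

\section{Arbitrary topological groups}

In a general group, the seminorms $\|\cdot\|_n$ have only a weak substitute. The bound for a product
involves a composition of functions, and the size of $g$ need not control the size of $g^{-1}$.
Neither difficulty occurs if the group is \emph{balanced}, that is, if its unit has a base of
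conjugation-invariant neighborhoods. Abelian groups are balanced.

\begin{lem}\label{gauge}
Let $G$ be a topological group that is Menger-bounded and not Scheepers-bounded.
There are an increasing $f\in\NN$, a function $\kappa\in\NN$, and, for each $g\in G$, a nondecreasing
$x_g\in\NN$ with $x_g(n)\ge n$ and sets $\Gamma_g(n)\sub\N$ with $|\Gamma_g(n)|\le\kappa(n)$ for all $n$,
such that:
\begin{enumerate}
\item[(a)] $\{x_g:g\in G\}$ is finitely dominating.
\item[(b)] For each $g$, there are infinitely many $n$ with $x_g(n)\le f(n)$.
\item[(c)] $x_{gu}(n)\le x_g\bigl(x_u(n+1)+1\bigr)+1$ for all $g,u,n$.
\item[(d)] If $n\ge2$ and $x_{gu}(n)\le f(n)$, then $\Gamma_g(n)$ meets $[x_u(n-2),x_u(n)]$.
\end{enumerate}
If $G$ is balanced, we may also require:
\begin{enumerate}
\item[(e)] $x_{g^{-1}}=x_g$, and $x_{gu}(n)\le\max\{x_g(n+1),x_u(n+1)\}+1$ for all $g,u,n$.
\end{enumerate}
\end{lem}

\begin{proof}
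Let $W_0,W_1,\dots$ witness that $G$ is not Scheepers-bounded. Since $G$ is Menger-bounded, it is covered by
countably many left translates of each neighborhood of the unit.
Recursively choose symmetric neighborhoods $U_n\sub W_n$ of the unit, enumerated countable sets $E_n$ with
$E_nU_n=G$, and finite symmetric sets $D_n$ containing the unit, such that
$$U_{n+1}U_{n+1}\sub U_n,\qquad U_{n+1}D_n\sub D_nU_n,\qquad D_nD_n\sub D_{n+1},$$
and $D_n$ contains the first $n$ terms of each of $E_0,\dots,E_n$.
If $G$ is balanced, take the sets $U_n$ conjugation-invariant.
The sets $U_n$ decrease, the sets $D_m$ increase, and $G=\bigcup_mD_mU_n$ for each $n$. Define
$$x_g(n)=\min\{m\ge n:g\in D_mU_n\}.$$
This is nondecreasing in $n$.

(a) Otherwise there is $d\in\NN$ such that each finite subset of $G$ is contained in
$D_{d(n)}U_n\sub D_{d(n)}W_n$ for some $n$, contrary to the choice of the sets $W_n$.

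(b) Take finite sets $F_n$ such that each $g$ is in $F_nU_{n+1}$ for infinitely many $n$, and an increasing
$f$ with $F_n\sub D_{f(n)}U_{n+1}$. Then $F_nU_{n+1}\sub D_{f(n)}U_n$.

(c) Let $m=x_u(n+1)$ and $p=x_g(m+1)$. Then $p>m>n$, and
$$gu\in D_pU_{m+1}D_mU_{n+1}\sub D_pD_mU_mU_{n+1}\sub D_{p+1}U_n.$$

(d) Put $\kappa(n)=|D_{f(n)}|$ and $\Gamma_g(0)=\emptyset$, and for $n\ge1$ let
$$\Gamma_g(n)=\{x_{g^{-1}a}(n-1):a\in D_{f(n)}\}.$$
If $x_{gu}(n)\le f(n)$, then $u\in eU_n$, where $e=g^{-1}a$ for some $a\in D_{f(n)}$.
As $U_n$ is symmetric, also $e\in uU_n$. For $j<n$ we have $U_{j+1}U_n\sub U_j$, and hence
$x_u(j)\le x_e(j+1)$ and $x_e(j)\le x_u(j+1)$. Therefore $x_u(n-2)\le x_e(n-1)\le x_u(n)$.

(e) By invariance, each set $D_mU_n=U_nD_m$ is symmetric, and $D_mU_{n+1}D_mU_{n+1}\sub D_{m+1}U_n$.
\end{proof}

\begin{thm}[$\fu<\fg$]\label{balanced}
Every Menger-bounded balanced group is Scheepers-bounded.
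\end{thm}

\begin{proof}
Suppose that $G$ is a counterexample, and apply Lemma \ref{gauge}. By Corollary \ref{mobile},
$\{\ran x_g:g\in G\}$ is $\vphi$-mobile for some $\vphi$. For $b\in\N$, let
$$J_b=\{m: b\le f(m+2)+1\text{ and }m\le f(\vphi(b)+1)+1\}.$$
These sets are finite, and each $m$ belongs to only finitely many of them. Choosing elements alternately,
we find infinite sets $B_0$ and $B_1$ such that $J_b\cap B_1^\vphi=\emptyset$ for all $b\in B_0$.
Take $u\in G$ with $\ran x_u\as B_1^\vphi$. Next, take an infinite $B\sub B_0$ such that
\begin{equation}\label{sparse0}
f\bigl(x_u(\vphi(a)+3)\bigr)+1<b\quad\text{whenever $a<b$ are in $B$},
\end{equation}
and take $g\in G$ with $\ran x_g\as B^\vphi$.

By (b), there is $t$ with $x_{gu}(t)\le f(t)$, so large that $x_g(t-3),x_g(t-1)\in B^\vphi$ and
$m:=x_u(t-2)\in B_1^\vphi$. Apply (e) to $g=(gu)u^{-1}$ and to $u=g^{-1}(gu)$. For all $j<t$, we obtain
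\begin{align}
x_g(j)&\le\max\{f(t),x_u(j+1)\}+1,\label{gu}\\
x_u(j)&\le\max\{f(t),x_g(j+1)\}+1.\label{ug}
\end{align}
Let $b\in B$ satisfy $b\le x_g(t-1)\le\vphi(b)$. Then $t\le\vphi(b)+1$, and \eqref{ug} gives
$m\le f(\vphi(b)+1)+1$.

If $x_g(t-3)<b$, then $t-3\le x_g(t-3)\le\vphi(a)$ for some $a<b$ in $B$. By \eqref{gu} and \eqref{sparse0},
we would have $b\le x_g(t-1)\le f(x_u(t))+1<b$. Thus $b\le x_g(t-3)$.
Using \eqref{gu} again, and $t\le m+2$, we get
$$b\le\max\{f(t),m\}+1\le f(m+2)+1.$$
So $m\in J_b\cap B_1^\vphi$, which is impossible.
\end{proof}

Without balance, we have to move the sets $\Gamma_g(n)$ together with the range of $x_g$.
For this we work in the \emph{Miller model}, obtained from a model of GCH by a countable support iteration of
Miller forcing of length $\omega_2$. There, $\fu=\aleph_1$ and $\fg=\fd=\aleph_2$ \cite{BlassHBK}.
Zdomskyy proved that in this model all Menger subspaces of the Cantor space are
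``weakly $G_{\omega_1}$-concentrated''. We need only the case of compact subspaces.

\begin{thm}[Zdomskyy {\cite[Section 2]{Zd18}}; see also {\cite[Lemma 3.3]{HSZ}}]\label{conc}
The following holds in the Miller model. Let $K$ be a compact subspace of the Cantor space.
For each countable $Q\sub K$, let $R(Q)\supseteq Q$ be an intersection of at most $\aleph_1$ open subsets of $K$.
Then there is a family $\cQ$ of at most $\aleph_1$ countable subsets of $K$ such that $K=\bigcup_{Q\in\cQ}R(Q)$.
\end{thm}

For a sequence $\Gamma=(\Gamma(n))_{n\in\N}$ of subsets of $\N$ and an increasing $\vphi\in\NN$, put
$$T_\vphi(\Gamma)=\{m:(\exists n)\ m\in\Gamma(n)\text{ and }m>\vphi(n)\}.$$

\begin{lem}\label{slalom}
In the Miller model, let $x_g$ and $\Gamma_g$ be as in Lemma \ref{gauge}. Then there is an increasing $\vphi$
such that the family
$$\cA_\vphi=\{\ran x_g\cup T_\vphi(\Gamma_g):g\in G\}$$
is $\vphi$-mobile.
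\end{lem}

\begin{proof}
Increasing $\vphi$ shrinks $T_\vphi(\Gamma)$ and enlarges $B^\vphi$. Thus, if $\cA_\vphi$ is $\vphi'$-mobile,
then $\vphi+\vphi'$ is as required. Assume, towards a contradiction, that no $\cA_\vphi$ is mobile.

Let $K$ be the set of all $\Gamma$ with $|\Gamma(n)|\le\kappa(n)$ for every $n$. Identifying $\Gamma$ with
$\{(n,m):m\in\Gamma(n)\}$, we view $K$ as a closed subset of the Cantor space $P(\N\times\N)$.
For a countable $Q\sub K$, choose an increasing $\vphi_Q$ such that each $\Gamma\in Q$ satisfies
$\Gamma(n)\sub[0,\vphi_Q(n)]$ for almost all $n$. Then $T_{\vphi_Q}(\Gamma)$ is finite for all $\Gamma\in Q$.
Apply Lemma \ref{dich} to $\cA_{\vphi_Q}$, obtaining a map $\pi_Q$ and an ultrafilter $\cV_Q$ with a base
$\cB_Q$ of size at most $\aleph_1$. Let
$$R(Q)=\{\Gamma\in K:\pi_Q[T_{\vphi_Q}(\Gamma)]\notin\cV_Q\}.$$
Clearly $Q\sub R(Q)$. Whether a given $m$ is in $T_{\vphi_Q}(\Gamma)$ depends only on the pairs $(n,m)$ with $n<m$.
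As $\pi_Q$ is finite-to-one, the set $\{\Gamma\in K:A\sub\pi_Q[T_{\vphi_Q}(\Gamma)]\}$ is closed for each
$A\in\cB_Q$. The complement of $R(Q)$ is the union of these closed sets.
So Theorem \ref{conc} applies, and yields a family $\cQ$.

Given $g\in G$, take $Q\in\cQ$ with $\Gamma_g\in R(Q)$. The ultrafilter $\cV_Q$ contains
$\pi_Q[\ran x_g]\cup\pi_Q[T_{\vphi_Q}(\Gamma_g)]$, but not the second of these two sets.
Hence $A\sub\pi_Q[\ran x_g]$ for some $A\in\cB_Q$.
There are at most $\aleph_1<\fd$ pairs $(\pi_Q,A)$ with $Q\in\cQ$ and $A\in\cB_Q$.
Lemma \ref{small} now contradicts Lemma \ref{gauge}(a).
\end{proof}

\begin{thm}\label{miller}
In the Miller model, every Menger-bounded topological group is Scheepers-bounded.
\end{thm}

The proof tests a given element $u$ by multiplying it with elements $g$ supplied by Lemma \ref{slalom}.
A first use of this test bounds $x_u$ in terms of $x_{u^{-1}}$, uniformly in $u$.
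With that substitute for balance at hand, a second use bounds all functions $x_u$ by a single function.

\begin{proof}
Suppose that $G$ is a counterexample. Apply Lemmas \ref{gauge} and \ref{slalom}, and define increasing functions
$$\psi(n)=\vphi(f(n)+1),\qquad\sigma(n)=\psi(n+2)+2,\qquad\tau(n)=\sigma\bigl(\sigma(\vphi(n)+1)+1\bigr).$$
For $b$ in an infinite set $B\sub\N$, let $b^+$ denote the next element of $B$.
For $u\in G$, put
$$\theta_u(b)=x_{u^{-1}}(\vphi(b)+2),$$
and say that $B$ is \emph{$u$-sparse} if $x_u(\theta_u(b))<b^+$ for all $b\in B$.
Every infinite set has an infinite $u$-sparse subset.

\subsubsection*{Step 1: The test}
Let $u\in G$, and let $B$ be $u$-sparse. Choose $g\in G$ such that
\begin{equation}\label{placed}
\ran x_g\cup T_\vphi(\Gamma_g)\as B^\vphi.
\end{equation}
By (b), there are arbitrarily large $t$ with $x_{gu}(t)\le f(t)$. Given such a $t$, let $b$ be the largest element
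of $B$ with $b\le f(t)+1$. Note that $b$ tends to infinity with $t$. We claim that, if $t$ is large enough, then
\begin{align}
b^+&\le x_g(\vphi(b)+1),\label{jump}\\
t&\le\theta_u(b),\label{near}\\
x_u(t-2)&\le\psi(t).\label{low}
\end{align}

The number $x_g(\vphi(b)+1)$ exceeds $\vphi(b)$, and for large $b$ it lies in $B^\vphi$. This gives \eqref{jump}.

If \eqref{near} fails, then $\theta_u(b)+1\le t$. Applying (c) to $g=(gu)u^{-1}$, we get
$$x_g(\vphi(b)+1)\le x_{gu}(\theta_u(b)+1)+1\le f(t)+1<b^+,$$
which contradicts \eqref{jump}.

By (d), there is $m\in\Gamma_g(t)$ with $x_u(t-2)\le m\le x_u(t)$. By \eqref{near} and sparseness, $m<b^+$.
If $m\le\vphi(t)$, then $m\le\psi(t)$. Otherwise $m\in T_\vphi(\Gamma_g)$ and $m>t$, so for large $t$ we have
$m\in B^\vphi$ by \eqref{placed}. As $m<b^+$, it follows that $m\le\vphi(b)\le\psi(t)$.
In either case \eqref{low} holds.

\subsubsection*{Step 2: Inverses}
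We show that each $u\in G$ satisfies
\begin{equation}\label{inverse}
x_u(n)\le\sigma\bigl(x_{u^{-1}}(\sigma(n))\bigr)\quad\text{for almost all }n.
\end{equation}
Suppose that the inequality fails for all $n$ in an infinite set $N$.
Apply Step 1 to an infinite $u$-sparse set $B\sub\{f(n+2)+1:n\in N\}$, and write the resulting $b$ as
$f(n+2)+1$, with $n\in N$. Since $b\le f(t)+1$, we have $n\le t-2$. Also, $\vphi(b)+2=\sigma(n)$.
By \eqref{low} and \eqref{near},
$$x_u(n)\le x_u(t-2)\le\psi(t)\le\psi\bigl(x_{u^{-1}}(\sigma(n))\bigr).$$
As $\psi\le\sigma$, this contradicts $n\in N$.

\subsubsection*{Step 3: A uniform bound}
We show that each $u\in G$ satisfies
\begin{equation}\label{bound}
x_u(n)\le\psi\bigl(\tau(f(n+2)+1)\bigr)\quad\text{for almost all }n.
\end{equation}
This contradicts (a), and completes the proof.

Suppose that the inequality fails for all $n$ in an infinite set $N$. Choose an infinite $u$-sparse set
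$B\sub\{f(n+2)+1:n\in N\}$ such that, in addition,
\begin{equation}\label{sparse2}
\sigma\Bigl(x_u\bigl(\sigma(f(\theta_u(b)))+1\bigr)+1\Bigr)<b^+\quad\text{for all }b\in B.
\end{equation}
Let $g$ be as in Step 1, and put $w=gu$. Take $t$ and $b$ as in Step 1, so large that the inequality
in \eqref{inverse}, for the elements $g$ and $w^{-1}$, holds at all arguments $\ge b$.
Let $s=\vphi(b)+1$.

Assume first that $t\ge\tau(b)=\sigma(\sigma(s)+1)$. By \eqref{inverse} for $w^{-1}$,
$$x_{w^{-1}}(\sigma(s)+1)\le\sigma\bigl(x_w(\tau(b))\bigr)\le\sigma(x_w(t))\le\sigma(f(t)).$$
Since $g^{-1}=uw^{-1}$, item (c) gives
$$x_{g^{-1}}(\sigma(s))\le x_u\bigl(\sigma(f(t))+1\bigr)+1.$$
By \eqref{inverse} for $g$, followed by \eqref{near} and \eqref{sparse2},
$$x_g(s)\le\sigma\Bigl(x_u\bigl(\sigma(f(t))+1\bigr)+1\Bigr)<b^+.$$
This contradicts \eqref{jump}.

Therefore $t<\tau(b)$. Write $b=f(n+2)+1$ with $n\in N$. As in Step 2, $n\le t-2$, and by \eqref{low},
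$$x_u(n)\le\psi(t)\le\psi(\tau(b)).$$
This contradicts $n\in N$, and \eqref{bound} is proved.
\end{proof}

It remains to pass from powers to products. The way NCF is used for this is known from \cite{BNS,HTZ};
we give the argument for arbitrary groups.

\begin{cor}\label{products}
In the Miller model, every finite product of Menger-bounded groups is Menger-bounded.
For balanced groups, this follows from $\fu<\fg$.
\end{cor}

\begin{proof}
By Theorems \ref{tri}, \ref{balanced}, and \ref{miller}, it is enough to deduce from NCF that the product of
Scheepers-bounded groups $G$ and $G'$ is Scheepers-bounded.
It suffices to consider neighborhoods $U_n\times U'_n$ of the unit, with both sequences decreasing.
Choose finite sets $F_n\sub G$ such that, for each finite $F\sub G$, the set $\{n:F\sub F_nU_n\}$ is infinite.
These sets of indices all belong to one ultrafilter $\cU$. Choose $F'_n\sub G'$ and $\cU'$ in the same way,
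and take a finite-to-one $\pi$ with $\pi(\cU)=\pi(\cU')$.
For each nonempty fiber $I$ of $\pi$, assign to the index $\min I$ the finite set
$E_I=\bigcup_{i,j\in I}F_i\times F'_j$. Assign arbitrary finite sets to the other indices.

Given finite $F\sub G$ and $F'\sub G'$, some fiber $I$ contains indices $i$ and $j$ with $F\sub F_iU_i$ and
$F'\sub F'_jU'_j$. Then $F\times F'\sub E_I\cdot(U_{\min I}\times U'_{\min I})$.
\end{proof}

Together with Theorem \ref{main}, this shows that for every $k\ge1$, the existence of a topological group $G$
with $G^k$ Menger-bounded and $G^{k+1}$ not Menger-bounded is independent of ZFC.
So is the productivity of the class of Menger-bounded groups.

\end{document}
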